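# Bisimulation without global atoms: Hennessy–Milner and van Benthem theorems for impure simplicial complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bílková, van Ditmarsch, Kuznets and Randrianomentsoa proved a Hennessy–Milner theorem for three-valued epistemic logic on star-finite impure simplicial complexes. Their theorem needs an atom "$a$ is alive" for every agent $a$, and they asked for a matching notion of equivalence for the language without these atoms. We give such a notion. We prove the Hennessy–Milner theorem for every choice of these atoms, including none, on all saturated models. On models with $n$ facets, the equivalence can be decided in time $O(n^3)$. Without the extra atoms the problem is P-complete, and the exponent 3 is optimal under the Strong Exponential Time Hypothesis. We also characterize the first-order three-valued properties that each language can express.

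## 1. Introduction

Impure simplicial complexes model distributed systems in which agents may crash. In the three-valued semantics of van Ditmarsch and Kuznets [2], axiomatized in [3], statements about a dead agent are undefined. The original *local* language $\mathcal L^-$ has knowledge modalities and atoms describing local states. The *glocal* language $\mathcal L^+$ adds a *global atom* "$a$ is alive" for each agent $a\in A$.

### Previous results

The main theorem of [1] says that, on star-finite models, $\mathcal L^+$-equivalence coincides with bisimilarity. The authors show that this fails for $\mathcal L^-$ and argue that no bisimulation of the standard form can repair it. They ask for a notion of model equivalence matching $\mathcal L^-$ and for a van Benthem theorem, and they raise the question of complexity.

Yang [4] later proved a Hennessy–Milner theorem on saturated simplicial models for a two-valued term-modal language. That language can also say that an agent is alive. We know of no earlier structural characterization of $\mathcal L^-$-equivalence, no algorithm for it, and no van Benthem theorem for the three-valued semantics.

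### New results

For $G\subseteq A$, let $\mathcal L_G$ be the language with global atoms for the agents in $G$ only. Thus $\mathcal L_\varnothing=\mathcal L^-$ and $\mathcal L_A=\mathcal L^+$. We define a relation $\approx$ by one-step back-and-forth conditions on pairs and triples of facets.

1. **Hennessy–Milner theorem (Theorem 1).** For every $G$, the relation $\approx$ coincides with $\mathcal L_G$-equivalence on saturated models, in particular on star-finite ones. The star-finite case with $G=A$ is the main theorem of [1]. The case $G=\varnothing$ answers their question.
2. **Algorithm (Theorem 2).** On models with $n$ facets, $\mathcal L_G$-equivalence is decidable in time $O(|A|n^3)$. Inequivalent facets are distinguished by a formula with $O(n^4)$ distinct subformulas.
3. **Lower bounds (Theorem 3).** For 14 agents, $\mathcal L^-$-equivalence is P-complete, and an $O(n^{3-\varepsilon})$ algorithm would refute the Strong Exponential Time Hypothesis (SETH).
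4. **Van Benthem theorem (Theorem 4).** For every $G$, we characterize by preservation conditions the first-order three-valued properties definable in $\mathcal L_G$.

These results are consistent with the negative argument in [1], which concerns binary relations that skip some neighbours according to a local test. Theorem 3 gives that argument a quantitative form. For fixed $A$, the bisimilarity of [1] is computable in time $O(n\log n)$ by partition refinement [5] on the facet–vertex incidence graph, whereas under SETH no characterization of $\mathcal L^-$-equivalence can be checked in time $O(n^{3-\varepsilon})$.

### Ideas from earlier work

We use saturation and compactness in the standard way [6]. Definedness, described by life trees in [1], behaves like a concept of the description logic $\mathcal{EL}$, and our treatment of it by products and simulations follows Lutz, Piro and Wolter [7]. Comparing two processes relative to a third goes back to Larsen [8]. The algorithm uses counters as in [9]. Groote and Martens [10] proved a quadratic SETH bound for ordinary simulation. The main new ingredient is clause (A2) below, together with the maximality argument showing that it suffices.

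## 2. Setting

### Partial Kripke models

A *model* has a set $S$ of states, relations $\to_i$ for $i$ in some index set, and a valuation making each atom true, false or undefined at each state. Formulas are given by
$$\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\Diamond_i\varphi .$$
A negation or conjunction is undefined if one of its arguments is undefined, and otherwise has its classical value. Disjunction is the usual abbreviation. The formula $\Diamond_i\varphi$ is defined at $x$ iff $\varphi$ is defined at some $i$-successor of $x$. It is true at $x$ iff $\varphi$ is true at some $i$-successor of $x$.

Let $D(x)$ be the set of formulas defined at $x$. Put $\varphi^\top=\neg(\varphi\wedge\neg\varphi)$. This formula is true where $\varphi$ is defined and undefined elsewhere. Write $x\equiv x'$ if every formula has the same one of the three values at $x$ and $x'$. States of different models are compared in the disjoint union.

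We make one standing assumption:

> For each $i$ there is a fixed formula $\lambda_i$ that is defined exactly at the states having an $i$-successor.

A model is *saturated* if the following holds for every state $x$, index $i$ and set $\Gamma$ of formulas. If every finite subset of $\Gamma$ is true at some $i$-successor of $x$, then $\Gamma$ is true at some $i$-successor of $x$. A model in which every state has finitely many $i$-successors for each $i$ is saturated.

### Simplicial models

Fix a finite set $A$ of agents and disjoint, nonempty, countable sets $P_a$ of local atoms. We write $p_a$ for an element of $P_a$.

A *simplicial model* is a simplicial complex in which each vertex $v$ has a colour $\chi(v)\in A$ and a label $\ell(v)\subseteq P_{\chi(v)}$. The vertices of a simplex have distinct colours. Agent $a$ is *alive* at a simplex $X$ if $a\in\chi(X)$, and then $X_a$ denotes the $a$-coloured vertex of $X$.

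For the language $\mathcal L_G$, a simplicial model is a model in the above sense:

- The states are the facets, that is, the maximal simplices.
- $X\to_aY$ iff $X$ and $Y$ share a vertex of colour $a$.
- An atom $p_a$ is defined at $X$ iff $a\in\chi(X)$, and is then true iff $p_a\in\ell(X_a)$.
- A global atom $a\in G$ is defined everywhere, and is true at $X$ iff $a\in\chi(X)$.

This is the semantics of [1], with $\Diamond_a$ for $\widehat K_a$. We take $\lambda_a=p_a$. (If there is some $g\in G$, we can take $\lambda_a=\Diamond_ag$, so Section 3 then also allows empty $P_a$.)

A model is *star-finite* if each vertex lies in finitely many facets. Star-finite models are saturated.

## 3. The Hennessy–Milner theorem

We separate two questions: which formulas are defined, and whether the defined formulas agree.

**Definition 1.** A *joint simulation* is a relation $R\subseteq S^3$ such that, whenever $(x,y,z)\in R$:

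- **(J1)** Every atom defined at both $x$ and $y$ is defined at $z$.
- **(J2)** If $x\to_ix_1$ and $y\to_iy_1$, there is $z_1$ with $z\to_iz_1$ and $(x_1,y_1,z_1)\in R$.

Write $(x,y)\preceq z$ if $(x,y,z)$ lies in some joint simulation, and write $x\preceq z$ for $(x,x)\preceq z$.

Call a triple *trivial* if its third entry equals its first or its second. The trivial triples form a joint simulation.

**Definition 2.** An *agreement* is a symmetric relation $B\subseteq S^2$ such that, whenever $xBx'$:

- **(A1)** Every atom defined at both $x$ and $x'$ has the same value at both.
- **(A2)** If $x\to_iy$ and $x'\to_iy'$, there is $z$ with
$$x'\to_iz,\qquad yBz,\qquad (y,y')\preceq z .$$

Write $x\frown x'$ if $(x,x')$ lies in some agreement. Finally, put
$$x\approx x'\quad\text{iff}\quad x\frown x',\ \ x\preceq x'\ \text{ and }\ x'\preceq x .$$

Unions of joint simulations are joint simulations, and likewise for agreements. So $\preceq$ and $\frown$ are the greatest relations of their kinds. Neither definition mentions formulas other than atoms.

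In (A2), the challenger plays a move $y$ together with a witness $y'$ on the other side. The reply $z$ must not contradict $y$, and it must define everything that $y$ and $y'$ both define.

**Theorem 1.** In a saturated model:

- **(a)** $(x,y)\preceq z$ iff $D(x)\cap D(y)\subseteq D(z)$.
- **(b)** $x\frown x'$ iff every formula in $D(x)\cap D(x')$ has the same value at $x$ and $x'$.
- **(c)** $x\approx x'$ iff $x\equiv x'$.

The left-to-right implications hold in every model.

*Proof.* **(a), left to right.** We show by induction on $\varphi$ that $(x,y)\preceq z$ and $\varphi\in D(x)\cap D(y)$ imply $\varphi\in D(z)$. Atoms are covered by (J1), and the Boolean cases are immediate. For $\varphi=\Diamond_i\psi$, choose $i$-successors $x_1$ of $x$ and $y_1$ of $y$ at which $\psi$ is defined. By (J2) and induction, $\psi$ is defined at an $i$-successor of $z$.

**(b), left to right.** We use induction on $\varphi$, for all pairs $x\frown x'$ at once. Atoms are covered by (A1), and the Boolean cases are immediate. Suppose that $\Diamond_i\psi$ is true at $x$ and defined at $x'$. Choose $x\to_iy$ with $\psi$ true at $y$, and $x'\to_iy'$ with $\psi$ defined at $y'$. Take $z$ as in (A2). By the implication just proved, $\psi$ is defined at $z$, and by induction it is true there. So $\Diamond_i\psi$ is true at $x'$. Symmetry finishes this case.

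**(a), right to left.** We show that the triples with $D(x)\cap D(y)\subseteq D(z)$ form a joint simulation. Clause (J1) is clear. Let $x\to_ix_1$ and $y\to_iy_1$. Then $\lambda_i\in D(x)\cap D(y)$, so $z$ has an $i$-successor.

For $\psi_1,\dots,\psi_m\in D(x_1)\cap D(y_1)$ with $m\ge1$, the formula $\Diamond_i\bigwedge_j\psi_j$ is defined at $x$ and $y$, and hence at $z$. So every finite subset of
$$\{\psi^\top:\psi\in D(x_1)\cap D(y_1)\}$$
is true at an $i$-successor of $z$. Saturation gives the required $z_1$.

**(b), right to left.** Let $B$ be the relation on the right-hand side of (b). It is symmetric and satisfies (A1). Let $xBx'$, $x\to_iy$ and $x'\to_iy'$. Call a set $\Gamma$ of formulas *admissible* if
$$D(y)\cap D(y')\subseteq\Gamma\subseteq D(y)$$
and every finite subset of $\Gamma$ is contained in $D(s)$ for some $i$-successor $s$ of $x'$. The set $D(y)\cap D(y')$ is admissible, and so is the union of a nonempty chain of admissible sets. By Zorn's lemma there is a maximal admissible set $\Gamma$.

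For $\varphi\in\Gamma$, let $\varphi^y$ be whichever of $\varphi$ and $\neg\varphi$ is true at $y$. Given $\varphi_1,\dots,\varphi_m\in\Gamma$ with $m\ge1$, the formula $\Diamond_i\bigwedge_j\varphi_j^y$ is true at $x$. It is defined at $x'$ by admissibility. Since $xBx'$, it is true at $x'$. By saturation, $x'$ has an $i$-successor $z$ at which $\varphi^y$ is true for every $\varphi\in\Gamma$.

Now $\Gamma\subseteq D(y)\cap D(z)$, and the latter set is admissible, with witness $z$. Maximality gives
$$\Gamma=D(y)\cap D(z).$$
Every formula in $\Gamma$ has the same value at $y$ and $z$, so $yBz$. Also $D(y)\cap D(y')\subseteq\Gamma\subseteq D(z)$, so $(y,y')\preceq z$ by (a). This proves (A2).

**(c)** follows from (a) and (b). ∎

**Corollary.** For every $G\subseteq A$, facets of saturated simplicial models are $\mathcal L_G$-equivalent iff they are related by $\approx$. For $G=A$, the relation $\approx$ is the bisimilarity of [1] on all simplicial models.

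*Proof.* The first claim is Theorem 1(c). For the second, recall that a bisimulation in [1] relates facets with the same colours and labels and satisfies the usual forth and back clauses.

Let $G=A$ and let $B$ be an agreement. By (A1), related facets have the same colours and labels. If $XBX'$ and $X\to_aY$, then $X'\to_aX'$, and (A2) with $y'=X'$ gives the forth clause. Symmetry gives the back clause.

Conversely, let $B$ be the symmetric closure of a bisimulation. Then $\{(x,y,z):xBz\}$ is a joint simulation. So $B$ is contained in $\preceq$, and the reply given by the forth or back clause satisfies (A2). Hence $B$ is contained in $\approx$. ∎

**Example.** The basic counterexample in [1] has three agents and $G=\varnothing$. One model is a triangle $Y$ with an extra edge attached at its $a$-vertex. The other is a single triangle $Y'$. Equally coloured vertices have equal labels.

The relation containing all pairs of facets is an agreement, since we can take $z=y'$ in (A2). Also $Y\preceq Y'\preceq Y$, because a facet at which all agents are alive can answer every move by staying where it is. So $Y\approx Y'$, although the extra edge is equivalent to no facet of the second model.

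Theorem 1 uses no special property of the relations $\to_i$. For instance, it also covers distributed knowledge of nonempty groups $H\subseteq A$: put $X\to_HY$ iff $H\subseteq\chi(X\cap Y)$, and $\lambda_H=\bigwedge_{a\in H}p_a$.

## 4. A cubic algorithm

A finite simplicial model is given by its list of facets and its vertex labels. We assume that the labels have been numbered, so that they can be compared in constant time.

**Theorem 2.** For every $G$, the relations $\preceq$, $\frown$ and $\equiv$ on a simplicial model with $n$ facets can be computed in time $O(|A|n^3)$. If $X\not\equiv X'$, some formula with $O(n^4)$ distinct subformulas has different values at $X$ and $X'$.

*Proof.* We delete triples, and then pairs, that violate the definitions. Each deleted item is queued once, and the counters containing it are decremented when it leaves the queue. To justify each deletion we attach a formula to it. The decision procedure does not need to build these formulas.

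**Phase 1: computing $\preceq$.** Start with all triples of facets, and delete those with $\chi(X)\cap\chi(Y)\not\subseteq\chi(Z)$.

For each vertex $v$, of colour $a$ say, and all facets $X^1,Y^1$ at which $a$ is alive, keep a counter of the facets $Z^1\ni v$ for which $(X^1,Y^1,Z^1)$ is undeleted. When it reaches zero, mark the vertex triple $(X^1_a,Y^1_a,v)$. When a vertex triple of colour $a$ is first marked, delete all $(X,Y,Z)$ for which it equals $(X_a,Y_a,Z_a)$.

There are at most $|A|n^3$ counters and at most $|A|n^3$ equally coloured vertex triples. Each facet triple belongs to at most $|A|$ counters and is visited from at most $|A|$ vertex triples. So this phase takes time $O(|A|n^3)$.

The surviving triples satisfy (J1) and (J2). To each deleted triple we attach a formula $\delta_{XYZ}$ that is defined at $X$ and $Y$ but not at $Z$. For an initial deletion this is a local atom. For a deletion caused by the counter above, take
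$$\delta_{XYZ}=\Diamond_a\bigwedge_{Z^1\ni v}\delta_{X^1Y^1Z^1}.$$
By Theorem 1(a), the survivors are exactly $\preceq$.

**Phase 2: computing $\frown$.** Start with all pairs, and delete those violating (A1). A pair is always deleted together with its reverse.

For each agent $a$ and all facets $Y,Y'$ at which $a$ is alive, put
$$Q=\{Z: Y'\to_aZ\text{ and }(Y,Y')\preceq Z\}.$$
This set contains $Y'$. Keep a counter of the $Z\in Q$ for which $(Y,Z)$ is undeleted. When it reaches zero, mark $(Y_a,Y'_a)$. When this pair is first marked, delete all $(X,X')$ with $Y_a\in X$ and $Y'_a\in X'$. Each pair belongs to at most $|A|n$ counters, so this phase also takes time $O(|A|n^3)$.

The survivors form an agreement. To each deleted pair we attach a formula $\sigma_{XX'}$ that is true at $X$ and false at $X'$, and we attach its negation to the reverse pair. For an initial deletion this is a literal.

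Suppose the deletion is caused by the counter for $a,Y,Y'$. Choose $Y^*\in Q$ with $D(Y)\cap D(Y^*)$ maximal under inclusion. For each facet $Z\ni Y'_a$, define $\psi_Z$ as follows.

- If $(Y,Y^*)\not\preceq Z$, put $\psi_Z=\delta_{YY^*Z}^\top$.
- Otherwise, $D(Y)\cap D(Y')\subseteq D(Y)\cap D(Y^*)\subseteq D(Z)$. Thus $Z\in Q$, and $(Y,Z)$ was deleted earlier. Put $\psi_Z=\sigma_{YZ}$. By maximality $D(Y)\cap D(Z)=D(Y)\cap D(Y^*)$, so $\psi_Z$ is defined at $Y^*$.

In both cases $\psi_Z$ is true at $Y$, defined at $Y^*$, and not true at $Z$. Hence
$$\sigma_{XX'}=\Diamond_a\bigwedge_{Z\ni Y'_a}\psi_Z$$
is true at $X$ and false at $X'$. By Theorem 1(b), the survivors are exactly $\frown$.

Theorem 1(c) now gives $\equiv$. If $X\not\equiv X'$, then one of $\sigma_{XX'}$, $\delta_{XXX'}$, $\delta_{X'X'X}$ exists and distinguishes the two facets. We attached $O(n^3)$ formulas, and each adds $O(n)$ new subformulas. ∎

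## 5. Lower bounds

In this section $G=\varnothing$. An instance of *3-Orthogonal Vectors* consists of three lists $U,V,W$, each of $N$ vectors in $\{0,1\}^d$. A triple $(\alpha,\beta,\gamma)\in U\times V\times W$ is *orthogonal* if $\alpha_l\beta_l\gamma_l=0$ for all $l$.

**Theorem 3.** The following hold for one-dimensional models with 14 agents and one atom per agent.

- **(a)** From an instance of 3-Orthogonal Vectors one can build, in time $O(Nd)$, a model with $O(Nd)$ facets, and two facets that are $\mathcal L^-$-equivalent iff there is no orthogonal triple.
- **(b)** If $\mathcal L^-$-equivalence is decidable in time $O(n^{3-\varepsilon})$ for some $0<\varepsilon<1$, then satisfiability of CNF formulas with $q$ variables is decidable in time $2^{(1-\varepsilon/3)q}$ times a polynomial. So SETH fails.
- **(c)** $\mathcal L^-$-equivalence is P-complete under logarithmic-space reductions.

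### Graphs as models

A properly coloured, labelled graph without isolated vertices is a simplicial model whose facets are its edges.

An *$a$-formula* is a Boolean combination of atoms in $P_a$ and formulas $\Diamond_a\psi$. It is undefined where $a$ is dead. Elsewhere its value depends only on the $a$-vertex, so we may speak of its value at that vertex. If $\psi$ is a $b$-formula and $b\ne a$, then $\Diamond_a\psi$ is defined (respectively, true) at an $a$-vertex iff $\psi$ is defined (respectively, true) at some $b$-coloured neighbour.

**Lemma 1.** Let $R$ be a set of triples of equally coloured vertices that contains all such trivial triples. Let $E$ be a symmetric set of pairs of vertices with equal colours and labels. Assume:

- **(G1)** If $(v,v',v'')\in R$ and $s,s'$ are equally coloured neighbours of $v,v'$ respectively, then $v''$ has a neighbour $s''$ with $(s,s',s'')\in R$.
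- **(G2)** If $(v,v')\in E$ and $s,s'$ are equally coloured neighbours of $v,v'$ respectively, then $v'$ has a neighbour $s''$ with $(s,s'')\in E$ and $(s,s',s'')\in R$.

Let $X,X'$ be edges with the same two colours. Suppose that, for both colours $a$, we have $(X_a,X'_a)\in E$ and $(X_a,X_a,X'_a),(X'_a,X'_a,X_a)\in R$. Then $X\equiv X'$.

*Proof.* Let $\widehat R$ consist of the edge triples $(X,Y,Z)$ such that, for every $a\in\chi(X)\cap\chi(Y)$, the vertex $Z_a$ exists and $(X_a,Y_a,Z_a)\in R$. It satisfies (J1). For (J2), consider moves to $\{X_a,s\}$ and $\{Y_a,s'\}$. If $s$ and $s'$ have different colours, answer with $Z$. Otherwise answer with $\{Z_a,s''\}$, using (G1). So $\widehat R$ is a joint simulation.

Let $\widehat E$ consist of the edge pairs whose vertices of each common colour are related by $E$. It satisfies (A1). For (A2), consider moves to $\{v,s\}$ and $\{v',s'\}$ through vertices with $(v,v')\in E$. If $s$ and $s'$ have different colours, answer with $\{v',s'\}$. Otherwise answer with $\{v',s''\}$, using (G2). In both cases the required pair lies in $\widehat E$, and the required triple lies in $\widehat R$ because $(v,v',v')$ is trivial.

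Thus $X\approx X'$, and Theorem 1 applies. ∎

Condition (G1) holds automatically for trivial triples.

Both reductions use the *ladder* $L$ of length $d\ge1$. Its vertices are:

- $s_0,\dots,s_d$;
- $o_{l,m}$, adjacent to $s_{l-1}$ and $s_l$, for $1\le l\le d$ and $m\in\{1,2,3\}$;
- $e$, adjacent to $s_d$.

Colour $s_l$ by $l\bmod2$, colour $o_{l,m}$ by the pair $(l\bmod 2,m)$, and give $e$ its own colour. This uses nine colours, and the neighbours of any vertex have distinct colours. The other five colours are $r,r',r'',h,t$.

### Proof of Theorem 3(a)

**Construction.** Write $W=(\gamma^k)_{k\in\mathbb Z_N}$. For $\alpha\in U$, let $L_\alpha$ be $L$ without the vertices $o_{l,1}$ for which $\alpha_l=1$. For $\beta\in V$, let $L_\beta$ be $L$ without the vertices $o_{l,2}$ for which $\beta_l=1$. Build three disjoint graphs.

- $H_U$ has a cycle $x,x',x''$, coloured $r,r',r''$. It has a copy of each $L_\alpha$, whose vertex $s_0$ is joined to $x$.
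- $H_V$ has a cycle $y,y',y''$, coloured $r,r',r''$. It has a copy of each $L_\beta$, whose vertex $s_0$ is joined to $y$.
- $H_W$ has a cycle $z_0,z'_0,z''_0,z_1,\dots,z''_{N-1}$, coloured periodically $r,r',r''$. For each $k$ it has a *lower* copy of $L-e$ and an *upper* copy of $L$, and the lower $s_0$ is joined to $z_k$. For each $l$ with $\gamma^k_l=1$, it also has a *bridge*: a new vertex, coloured like $o_{l,3}$, adjacent to the lower $s_{l-1}$ and the upper $s_l$.

Add vertices $u,u'$ of colour $h$ and $w,w'$ of colour $t$. Join $u$ to $w$, to $y$ and to every $z_k$. Join $u'$ to all these vertices, and also to $w'$ and $x$. Make $p_r$ true at $y$, and give every other vertex the empty label. The two facets are
$$X=\{w,u'\},\qquad X'=\{w',u'\}.$$
The size and time bounds are clear.

**Suppose $(\alpha,\beta,\gamma^k)$ is orthogonal.** For each $l$, let $m_l$ be the position of a zero in $(\alpha_l,\beta_l,\gamma^k_l)$. For $j\in\mathbb Z_N$, consider the colour sequence $r(r'r''r)^{(k-j)\bmod N}$ followed by the colours of
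$$s_0,\ o_{1,m_1},\ s_1,\ \dots,\ o_{d,m_d},\ s_d,\ e .$$
There is a walk with these colours from $x$, through $L_\alpha$, and one from $y$, through $L_\beta$.

There is no such walk from $z_j$. It would have to reach $z_k$, enter the lower ladder, and advance level by level. It could never take a bridge, because $m_l=3$ implies $\gamma_l^k=0$. It would therefore end at the lower $s_d$, which has no neighbour coloured like $e$.

If the colour sequence is $a_0\dots a_f$, put $\omega_j=\Diamond_{a_0}\cdots\Diamond_{a_{f-1}}p_{a_f}$. This $r$-formula is defined at exactly the vertices where such a walk starts. Hence
$$\eta=\neg p_r\wedge\bigwedge_j\omega_j^\top$$
is true at $x$, false at $y$, and undefined at every $z_j$. So $\Diamond_h\eta$ is false at $u$ and true at $u'$. Therefore $\Diamond_t\neg\Diamond_h\eta$ is true at $w$ and false at $w'$, and $X\not\equiv X'$.

**Suppose there is no orthogonal triple.** For each $\alpha,\beta,k$, choose $l$ with $\alpha_l=\beta_l=\gamma_l^k=1$. In the subgraph $L_\alpha\cap L_\beta$ of $L$, the only vertex between $s_{l-1}$ and $s_l$ is $o_{l,3}$. Map this vertex to the bridge for $k$ and $l$. Map the vertices before it to the lower ladder for $k$, and the vertices after it to the upper ladder. This is a colour-preserving graph homomorphism
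$$g_{\alpha\beta k}:L_\alpha\cap L_\beta\to H_W,$$
and it sends $s_0$ to a neighbour of $z_k$.

Let $R$ consist of the equally coloured trivial triples and the following:

1. $(w,w,w')$, $(w',w',w)$ and $(u,u,u')$;
2. $(x,y,z_k)$, $(x',y',z'_k)$ and $(x'',y'',z''_k)$, for all $k$;
3. $(v_\alpha,v_\beta,g_{\alpha\beta k}(v))$, for all $\alpha,\beta,k$ and all $v\in L_\alpha\cap L_\beta$, where $v_\alpha$ and $v_\beta$ are the copies of $v$ in $H_U$ and $H_V$.

We check (G1) for each group.

- In group 1, every move from the first two triples is answered by $u'$. From the third, copy the first move, since every neighbour of $u$ is a neighbour of $u'$.
- In group 2, moves along the cycles are answered along the long cycle. A move from $x,y$ into ladders $L_\alpha,L_\beta$ is answered by $g_{\alpha\beta k}(s_0)$. In a move to colour $h$, the vertex $x$ must go to $u'$, and the answer $u'$ gives a trivial triple.
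- In group 3, two equally coloured neighbours are either copies of one vertex of $L_\alpha\cap L_\beta$, or they are $x,y$ and $v=s_0$. Answer by $g_{\alpha\beta k}$ in the first case and by $z_k$ in the second.

Let $E$ relate two equally coloured vertices iff both lie in $H_V$ or both lie outside it. Related vertices have equal labels, since $y$ is the only $r$-vertex in $H_V$.

We check (G2). If $(s,s')\in E$, take $s''=s'$. Otherwise exactly one of $s,s'$ lies in $H_V$. The only edges leaving $H_V$ are $yu$ and $yu'$, and $H_V$ has no vertex of colour $h$. It follows that $v,v'\in\{u,u'\}$ and that one of $s,s'$ is $y$. If $s$ is adjacent to $v'$, take $s''=s$. The only remaining case is $s=x$, $v'=u$, $s'=y$, and there we take $s''=z_0$.

Lemma 1 gives $X\equiv X'$. ∎

### Proof of Theorem 3(b)

We use the standard reduction, due in essence to Williams [11]. Split the variables into three equal blocks, padding if necessary. For each assignment to a block, form the vector whose $l$-th entry is $1$ iff the assignment does not satisfy clause $l$. Orthogonal triples correspond to satisfying assignments. Here $N=2^{\lceil q/3\rceil}$ and $d$ is the number of clauses. Now apply (a). ∎

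### Proof of Theorem 3(c)

Membership in P follows from Theorem 2. Evaluating layered monotone circuits with alternating AND and OR layers of fan-in two is P-complete [12]. By duplicating OR gates we may assume the following form. There are levels $0,\dots,d$. Level $0$ holds only the output gate $g_0$, and level $d$ holds constants. Each gate $g$ of level $l-1$ is the conjunction of three disjunctions $g^1,g^2,g^3$, used only by $g$, of gates of level $l$.

Let $L^+$ be $L$ with a vertex $w$ of colour $t$ attached to $s_0$. Build a second graph $H$ as follows.

- Start with the undirected graph of the circuit.
- Attach a pendant vertex to each true constant, and a pendant vertex $w'$ to $g_0$.
- Add a fresh copy of $L^+$, and join each gate of level $l\ge1$ to the three vertices $o_{l,m}$ of this copy.

Define $\pi:H\to L^+$ by sending gates of level $l$ to $s_l$, and sending $g^m$ to $o_{l,m}$ when $g$ has level $l-1$. The pendants at constants go to $e$, the vertex $w'$ goes to $w$, and the copy of $L^+$ goes to the original. Then $\pi$ is a graph homomorphism. Colour $H$ through $\pi$, and make all labels empty. We claim that $\{w,s_0\}\equiv\{w',g_0\}$ iff $g_0$ is true.

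Put
$$\theta_d=\Diamond_{\chi(s_d)}p_{\chi(e)},\qquad \theta_{l-1}=\bigwedge_{m=1}^3\Diamond_{\chi(s_{l-1})}\Diamond_{\chi(o_{l,m})}\theta_l .$$
For a gate $g$ of level $l-1$, the only neighbour coloured like $o_{l,m}$ is $g^m$. The neighbours of $g^m$ coloured like $s_l$ are its inputs. By downward induction, $\theta_l$ is defined at a gate of level $l$ iff that gate is true. It is always defined at $s_l$. So if $g_0$ is false, the two facets are inequivalent.

Suppose $g_0$ is true. Call a vertex of $H$ *good* if it is a true gate, a disjunction or pendant of a true gate, or a vertex of the copy of $L^+$. If $v$ is good, every neighbour of $\pi(v)$ equals $\pi(s)$ for a good neighbour $s$ of $v$. For a gate of level $l$, the neighbours $o_{l,m}$ are supplied by the copy of $L^+$. The other cases follow from the truth of the gate concerned.

Let $R$ consist of the equally coloured triples that are trivial, or of the form $(v,v',\pi(v))$, or of the form $(\pi(v),v',v)$ with $v$ good. Then (G1) holds. Let $E$ relate all equally coloured vertices. Then (G2) holds with $s''=s'$. Lemma 1 gives the equivalence.

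The construction can be carried out in logarithmic space. ∎

## 6. The van Benthem theorem

We treat two settings.

- The *facet setting* is the one used so far, for any $G$.
- The *face setting* is the original semantics of [2]. Here $G=\varnothing$ and all simplices are states, with the same clauses for $\to_a$ and for atoms.

A *point* is a simplicial model together with a state.

Regard a simplicial model as a first-order structure whose elements are its simplices. It has the inclusion relation and unary predicates saying that a simplex has an $a$-vertex, or has a vertex whose label contains $p$. Since $A$ is finite, these structures form an elementary class up to isomorphism. The statements "$x$ is a state", "$x\to_ay$", "$\varphi$ is defined at $x$" and "$\varphi$ is true at $x$" are first-order.

We can therefore use compactness over the class of points. Every point also has an $\omega$-saturated elementary extension. This extension is saturated in the sense of Section 2, and passing to it changes neither the first-order properties of the point nor the values of modal formulas there.

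A *first-order three-valued property* $f$ is given by first-order formulas $\delta(x)$ and $\tau(x)$. Its domain $\operatorname{dom}f$ is the class of points satisfying $\delta$, and on that domain its value is the truth value of $\tau$. A modal formula *defines* $f$ if it has the same one of the three values as $f$ at every point.

Call $f$ *nondegenerate* if its domain is nonempty and, when $G=\varnothing$, some agent is alive throughout its domain. Every definable property is nondegenerate. Indeed, every formula is defined where all agents are alive. Moreover, a local formula is a Boolean combination of formulas $p_a$ and $\Diamond_a\psi$, each of which requires its agent $a$ to be alive.

We need one more construction. The *product* of two partial Kripke models has states $x\otimes z$, with $x\otimes z\to_ix_1\otimes z_1$ iff $x\to_ix_1$ and $z\to_iz_1$. An atom defined at $z$ has the same value at $x\otimes z$ as at $x$. All other atoms are undefined at $x\otimes z$.

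**Lemma 2.**

- **(a)** $D(x\otimes z)=D(x)\cap D(z)$, and each formula in this set has the same value at $x\otimes z$ as at $x$.
- **(b)** A product of saturated models is saturated.
- **(c)** In the face setting, if points $x,z$ have a common live agent, there is a point $x*z$ with $x*z\equiv x\otimes z$.

*Proof.* (a) We show by simultaneous induction that $\varphi$ is defined at $x\otimes z$ iff it is defined at both $x$ and $z$, and that it is true at $x\otimes z$ iff it is true at $x$ and defined at $z$. The atomic and Boolean cases follow from the definitions. The modal case holds because successors in the two coordinates are chosen independently. In particular, products satisfy the standing assumption on $\lambda_i$.

(b) Let $\Gamma$ be finitely satisfiable among the $i$-successors of $x\otimes z$. By (a), $\Gamma$ is finitely satisfiable among those of $x$, and $\{\varphi^\top:\varphi\in\Gamma\}$ among those of $z$. Apply saturation in each coordinate.

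(c) For simplices $X,Z$ of the two complexes, put
$$X*Z=\{(X_a,Z_a):a\in\chi(X)\cap\chi(Z)\}.$$
The nonempty sets of this form are the simplices of a complex. Give each vertex the colour and label of its first coordinate. On pairs with a common colour, the map $X\otimes Z\mapsto X*Z$ preserves the values of atoms. It also maps the $a$-successors of $X\otimes Z$ onto those of $X*Z$. By induction it preserves the values of all formulas. ∎

**Theorem 4.**

**(a)** In either setting, a first-order formula is invariant under $\approx$ iff it is equivalent, over points, to a Boolean combination of statements "$\varphi$ is true" with $\varphi\in\mathcal L_G$.

**(b)** In either setting, a nondegenerate first-order three-valued property $f$ is definable in $\mathcal L_G$ iff the following hold for every product $z=z_1\otimes\dots\otimes z_m$ of $m\geq1$ points of $\operatorname{dom}f$, and for all points $x,y$:

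- **(V1)** If $z\preceq y$, then $y\in\operatorname{dom}f$.
- **(V2)** If $x,y\in\operatorname{dom}f$ and $x\otimes z\frown y$, then $f(x)=f(y)$.

**(c)** In the face setting, no products are needed. A nondegenerate first-order three-valued property $f$ is definable in $\mathcal L^-$ iff the following hold for all $x,y\in\operatorname{dom}f$ and all points $z$:

- **(F1)** If $(x,y)\preceq z$, then $z\in\operatorname{dom}f$.
- **(F2)** If $x\frown y$, then $f(x)=f(y)$.

*Proof.* In all three parts, the preservation conditions are necessary by Lemma 2(a) and the left-to-right implications of Theorem 1. We prove that they are sufficient.

**(a)** Let $\tau$ be invariant under $\approx$. Passing to saturated extensions and applying Theorem 1 shows that $\tau$ is invariant under $\equiv$. So, at any point satisfying $\tau$, the statements "$\varphi$ is true" and "$\varphi$ is not true" that hold there together entail $\tau$. By compactness, a finite conjunction of them entails $\tau$. By compactness again, $\tau$ is equivalent to a finite disjunction of such conjunctions.

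**(b)** Pass to saturated extensions of the points involved, and apply Theorem 1 and Lemma 2. Conditions (V1) and (V2) then give the following, for all $z_1,\dots,z_m\in\operatorname{dom}f$:

- **(S1)** If $\bigcap_jD(z_j)\subseteq D(y)$, then $y\in\operatorname{dom}f$.
- **(S2)** If $x,y\in\operatorname{dom}f$ give the same value to every formula in $\bigcap_jD(z_j)$, then $f(x)=f(y)$.

We derive definability from these two statements. Let $\Delta$ be the set of formulas defined throughout $\operatorname{dom}f$. It is closed under the Boolean connectives, and it contains an atom by nondegeneracy.

*Step 1: $\Delta=\bigcap_jD(z_j)$ for finitely many $z_j\in\operatorname{dom}f$.*

Let $x\in\operatorname{dom}f$. By (S1) with $m=1$, definedness of all formulas in $D(x)$ entails $\delta$. By compactness and closure under conjunction, definedness of a single formula in $D(x)$ entails $\delta$. By compactness again, there are $\psi_1,\dots,\psi_r$ such that $\operatorname{dom}f$ is exactly the class of points where some $\psi_k$ is defined.

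Suppose $\psi_k$ is defined at $x=(\mathcal C,X)$. Going down the syntax tree of $\psi_k$, choose one state witnessing definedness for each occurrence of a modality. Let $\mathcal C_0$ be the subcomplex generated by $X$ and these states, and put $x_0=(\mathcal C_0,X)$.

The formula $\psi_k$ is defined at $x_0$, so $x_0\in\operatorname{dom}f$. In either setting, the states of $\mathcal C_0$ are states of $\mathcal C$, with the same atom values and relations. Hence $D(x_0)\subseteq D(x)$, by induction on formulas.

The size of $\mathcal C_0$ is bounded independently of $x$. Also $D(x_0)$ depends only on the pointed coloured complex, not on its labels. So only finitely many sets $D(x_0)$ occur, and their intersection is $\Delta$.

*Step 2: the domain.*

By Step 1 and (S1), definedness of all formulas in $\Delta$ entails $\delta$. Compactness gives $\theta\in\Delta$ whose definedness entails $\delta$. So $\theta$ is defined exactly on $\operatorname{dom}f$.

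*Step 3: the values.*

Let $f$ be true at $x$. Suppose a point $y$ makes true every formula of $\Delta$ that is true at $x$. Then $y$ agrees with $x$ on all of $\Delta$, since $\Delta$ is closed under negation. In particular $\theta$ is defined at $y$, so $y\in\operatorname{dom}f$. By Step 1 and (S2), $f$ is true at $y$.

By compactness, there is a formula in $\Delta$, true at $x$, whose truth entails that $f$ is true. By compactness again, finitely many such formulas $\varphi_1,\dots,\varphi_s$ cover all points where $f$ is true. The formula
$$(\theta\wedge\neg\theta)\vee\varphi_1\vee\dots\vee\varphi_s$$
is defined exactly on $\operatorname{dom}f$ and true exactly where $f$ is true. So it defines $f$.

**(c)** It is enough to derive (S1) and (S2). By saturated extensions and Theorem 1, conditions (F1) and (F2) remain valid when $\preceq$ and $\frown$ are replaced by the right-hand sides of Theorem 1(a) and (b).

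If $x,z\in\operatorname{dom}f$, then $x*z$ exists by nondegeneracy. Since $D(x*z)=D(x)\cap D(z)$, it lies in $\operatorname{dom}f$ by (F1). Iterating, for any $z_1,\dots,z_m\in\operatorname{dom}f$ we obtain $z\in\operatorname{dom}f$ with $D(z)=\bigcap_jD(z_j)$. Applying (F1) to the pair $(z,z)$ gives (S1).

Now let $x,y$ be as in (S2). The point $x*z$ lies in $\operatorname{dom}f$. Every formula defined there has the same value there as at $x$ and at $y$. By (F2),
$$f(x)=f(x*z)=f(y).$$
This proves (S2). ∎

**The products in (b) cannot be dropped in the facet setting.** Take $G=\varnothing$, $A=\{a,b,c\}$ and
$$\theta=p_a\wedge\neg\Diamond_a\Diamond_b(p_a\wedge\Diamond_ap_c^\top).$$
Let $f$ be defined where $\theta$ is defined, and true exactly where both $\theta$ and $p_b$ are true.

If $\theta$ is true at a facet $X$, then $X_a$ lies in a facet where $b$ is alive, and $c$ is dead at $X$. Since $X$ is maximal, $b$ is alive at $X$. By Theorem 1, it follows that $f$ satisfies (F1) and (F2).

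Now consider the path $b_0,a_1,b_1,a_0,c_0$, where the letter is the colour and the subscript is the value of that agent's atom. The formula $\theta$ is true at both edges containing $a_1$, and it is defined at $\{a_0,c_0\}$. A local formula defined at all three edges must be an $a$-formula, so it has the same value at the two edges containing $a_1$. But $f$ has different values there. Hence $f$ is not definable.

## 7. Remaining questions

The number 14 in Theorem 3 has not been optimized, and we do not know whether three agents suffice. Theorem 4 uses compactness, and we do not know whether it holds over finite models.

## References

1. M. Bílková, H. van Ditmarsch, R. Kuznets, R. Randrianomentsoa. Bisimulation for impure simplicial complexes. *Advances in Modal Logic*, 2024. arXiv:2406.16785.
2. H. van Ditmarsch, R. Kuznets. Wanted dead or alive: epistemic logic for impure simplicial complexes. arXiv:2103.03032.
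3. R. Randrianomentsoa, H. van Ditmarsch, R. Kuznets. Impure simplicial complexes: complete axiomatization. *Logical Methods in Computer Science* 19(4), 2023.
4. Y. Yang. Impure simplicial complex and term-modal logic with assignment operators. *TARK*, 2025. arXiv:2511.22391.
5. R. Paige, R. E. Tarjan. Three partition refinement algorithms. *SIAM Journal on Computing* 16, 1987.
6. P. Blackburn, M. de Rijke, Y. Venema. *Modal Logic*. Cambridge University Press, 2001.
7. C. Lutz, R. Piro, F. Wolter. Description logic TBoxes: model-theoretic characterizations and rewritability. *IJCAI*, 2011. arXiv:1104.2844.
8. K. G. Larsen. A context dependent equivalence between processes. *Theoretical Computer Science* 49, 1987.
9. M. R. Henzinger, T. A. Henzinger, P. W. Kopke. Computing simulations on finite and infinite graphs. *FOCS*, 1995.
10. J. F. Groote, J. Martens. A quadratic lower bound for simulation. arXiv:2411.14067.
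11. R. Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. *Theoretical Computer Science* 348, 2005.
12. R. Greenlaw, H. J. Hoover, W. L. Ruzzo. *Limits to Parallel Computation: P-Completeness Theory*. Oxford University Press, 1995.
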